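\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\kk}{{\bf k}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\tp}{\tilde p}
\newcommand{\act}{\triangleleft}
\newcommand{\bt}{\mathbin{\underline{\otimes}}}

\begin{document}

\title[Quantification of the classical series]
{A short approach to quantification of the classical series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short common proof of Kharchenko's theorems on the quantum
universal enveloping algebras of the nilpotent Lie algebras $A_n$, $B_n$,
$C_n$, $D_n$ defined by the Serre relations. These theorems list the
PBW-generators, the Groebner--Shirshov relations and the skew primitive
elements, over any field and with roots of unity allowed. We get the
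relations by applying the adjoint action to the Serre relations. A single
homomorphism into a skew polynomial algebra then gives both the linear
independence and the skew primitive elements. Two families of relations
missing from the original list for $C_n$ are supplied.
\end{abstract}

\maketitle

\section{Introduction}

The main results of V.K.~Kharchenko's paper \cite{Kh} are Theorems $A_n$,
$B_n$, $C_n$ and $D_n$. They say that the Lalonde--Ram basis \cite{LR} of a
classical nilpotent Lie algebra $\g$, with skew commutators as brackets, is
a set of PBW-generators of infinite height for the quantification $U_P(\g)$.
They also give a Groebner--Shirshov system, which is the quantum counterpart
of the one found by Bokut' and Klein \cite{BK}, and all skew primitive
elements. The original proof takes the series one by one. For each series it
rewrites long words by nested inductions, compares constitutions by means of
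tables, and computes parts of the coproducts of powers of the
PBW-generators. It rests on the general PBW theorem for character Hopf
algebras \cite{Kh99} and on the PBW theorem for colour Lie super-algebras.

Parts of these theorems can be reached in other ways. The quantum shuffle
method \cite{Ro,Le,MT} produces Lyndon bases for generic parameters. The
braid group action \cite{Lu} produces PBW bases at roots of unity as well
\cite{DK,LTV,An}, but in terms of other generators and by means of much more
theory. The later paper \cite{Kh14} takes the PBW-generators from \cite{Kh}.
We know of no other proof of the complete statement.

The proof below has two ideas. First, long words need not be rewritten. An
iterated commutator that contains its greatest letter once, in the first
place, vanishes unless its letters follow a fixed path in the Coxeter graph.
The remaining relations come from the Serre relations by repeated
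commutation with the generators, and only one step of this process in each
of the series $B$, $C$, $D$ needs a calculation. Second, coproducts of powers
need not be computed. For $p_{11}\neq1$, Feigin's homomorphism into a skew
polynomial algebra sends the PBW-generators to monomials or binomials, up to
terms of lower weight, and so it is injective. It also annihilates every
homogeneous primitive element that depends on more than one variable. The
case $p_{11}=1$ follows by specialisation.

The homomorphism is due to B.~Feigin. Its injectivity for a generic
parameter is known \cite{IM,Jo,Be}, and \cite{Be} constructs it for braided
bialgebras. We use none of these results, since we need roots of unity and
positive characteristic. Words avoiding the monomials of the Serre relations
occur in \cite[Lemma 7.1]{Kh}, where they serve for the opposite estimate.
The equality of the standard and left-normed bracketings in
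Lemma~\ref{short} is used in \cite{Kh14}, and the formulae in
Lemma~\ref{ind} are analogues of the shuffle formulae of that paper.

The second and third sections fix the notation. The fourth one introduces
Feigin's homomorphism. In the fifth section we state the four theorems as one
and prove it. We also explain there two corrections to the statements of
\cite{Kh}, which we quote from the arXiv version. The last section contains
some remarks on the proof.

\section{Quantum enveloping algebras}

Let $\kk$ be a field of characteristic $l\geq0$ and let $G$ be an Abelian
group. Each variable $x_i$, $1\leq i\leq n$, carries an element $g_i\in G$
and a character $\chi^i$ of $G$. Put $p_{ij}=\chi^i(g_j)$.

We realise the simple roots in a space with an orthonormal basis
$\varepsilon_i$. Thus $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<n$,
and $\alpha_n$ is $\varepsilon_n-\varepsilon_{n+1}$, $\varepsilon_n$,
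$2\varepsilon_n$, $\varepsilon_{n-1}+\varepsilon_n$ in the types $A_n$,
$B_n$, $C_n$, $D_n$, where $n\geq 1,2,2,3$ respectively. Let
$a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. The indices $i,j$ are
{\it adjacent} if $a_{ij}<0$. The free algebra is graded by
$\deg x_i=\alpha_i$. Extend $p(x_i,x_j)=p_{ij}$ bimultiplicatively to
homogeneous elements, and put
$$
\tp(v,w)=p(v,w)p(w,v),\qquad [v,w]=vw-p(v,w)wv .
$$
Expansion of the brackets gives
\begin{gather}
[vw,x]=v[w,x]+p(w,x)[v,x]w,\qquad [x,vw]=[x,v]w+p(x,v)v[x,w],\label{leib}\\
[[v,w],x]=[v,[w,x]]+p(w,x)[v,x]w-p(v,w)w[v,x].\label{jac}
\end{gather}
In particular,
\begin{alignat}{2}
[[v,w],x]&=[v,[w,x]]&\quad&\text{if }[v,x]=0,\label{j1}\\
[[v,w],x]&=p(w,x)[[v,x],w]&&\text{if }[w,x]=0\text{ and }\tp(w,x)=1.\label{j2}
\end{alignat}

Our assumptions are those of \cite{Kh}. The first is the existence condition
for the quantification,
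\begin{equation}
p_{ij}p_{ji}=p_{ii}^{a_{ij}}.\label{cartan}
\end{equation}
The second is the hypothesis of Theorems $A_n$--$D_n$:
\begin{equation}
\begin{gathered}
p_{ii}\neq-1\ \text{ for all $i$, except possibly $i=n$ in type $B_n$;}\\
1+p_{ii}+p_{ii}^2\neq0\ \text{ if $a_{ij}=-2$ for some $j$.}
\end{gathered}\label{hyp}
\end{equation}
Put $q=p_{11}$. By \eqref{cartan}, all $p_{ii}$ equal $q$, except that
$p_{nn}^2=q$ in type $B_n$ and $p_{nn}=q^2$ in type $C_n$. Moreover,
\begin{equation}
\tp(v,w)=q^{(\deg v,\deg w)}.\label{form}
\end{equation}

The algebra $U=U^b_P(\g)$ is generated by $x_1,\dots,x_n$ subject to the
{\it Serre relations}: for $i\neq j$ and $m=1-a_{ij}$,
\begin{equation}
[\dots[x_j,\underbrace{x_i],\dots,x_i}_{m}]=
\sum_{s=0}^m(-1)^s\binom ms_{p_{ii}}p_{ii}^{s(s-1)/2}p_{ji}^s\,
x_i^sx_jx_i^{m-s}=0.\label{serre}
\end{equation}
By \eqref{cartan}, this polynomial is proportional to
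$[x_i,\dots[x_i,x_j]\dots]$. We call the words $x_i^sx_jx_i^{m-s}$ {\it Serre
monomials}. By \eqref{hyp}, {\it each Serre monomial has a non-zero
coefficient in its relation}.

The quantification $H=U_P(\g)$ is the skew group algebra $U*G$, with the
additional relations
\begin{equation}
x_ig=\chi^i(g)gx_i,\qquad g\cdot g'=(gg')\qquad(g,g'\in G).\label{grp}
\end{equation}
The Serre polynomials are skew primitive \cite[Theorem 6.1]{Kh98}. Hence $H$
is a Hopf algebra with $\Delta(x_i)=x_i\otimes1+g_i\otimes x_i$ and
$\Delta(g)=g\otimes g$. Likewise $U$ is a braided Hopf algebra with
$\Delta^b(x_i)=x_i\bt1+1\bt x_i$, where the product in $U\bt U$ obeys
$[v\bt1,1\bt w]=0$. If $\Delta^b(v)=\sum v'\bt v''$ with homogeneous $v''$,
then $\Delta(v)=\sum v'g_{v''}\otimes v''$. Here $g_w$ results from $w$ by
the substitution $x_i\mapsto g_i$.

The formula $v\act h=\sum S^{-1}(h_{(2)})vh_{(1)}$ defines the right adjoint
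action of $H$ on itself. Since $S^{-1}(x_i)=-x_ig_i^{-1}$, we have
\begin{equation}
v\act x_i=[v,x_i]\label{ad}
\end{equation}
for homogeneous $v\in U$. Thus the operators \eqref{ad} satisfy the Serre
relations.

Let $\g_P$ be the span of the skew primitive elements of $H$, that is, of
the elements $T$ with $\Delta(T)=T\otimes1+h\otimes T$ for some $h\in G$.

\begin{lemma}\label{skew}
The space $\g_P$ is spanned by the elements $1-g$, $g\in G$, and the
homogeneous primitive elements of $U$.
\end{lemma}

\begin{proof}
The coproduct is graded, so we may take $T$ homogeneous. The skew primitive
elements of $\kk[G]$ are the multiples of the elements $1-g$. Let
$T=\sum gv_g$, $v_g\in U$, have non-zero degree. The component of $\Delta(T)$
in $H\otimes\kk[G]$ is $\sum gv_g\otimes g$. It equals $T\otimes1$ only if
$T\in U$. For such $T$, the connection between $\Delta$ and $\Delta^b$ shows
that $T$ is skew primitive in $H$ if and only if it is primitive in $U$.
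\end{proof}

If $p$ is not a root of unity, put $E(p)=\{1\}$. If $p$ has finite order
$\rho\geq1$, let $E(p)$ consist of $1$, $\rho$ and, for $l>0$, all
$\rho l^\kappa$ with $\kappa\geq1$. By the Lucas theorem for Gaussian and
ordinary binomial coefficients, $E(p)$ is the set of $h\geq1$ such that
$\binom hj_p=0$ whenever $0<j<h$. Hence the quantum binomial formula gives
the following fact. If $v\in U$ is homogeneous and primitive, and its powers
are non-zero, then
\begin{equation}
v^h\text{ is primitive}\iff h\in E(p(v,v)).\label{pow}
\end{equation}

\section{Super-letters and Groebner--Shirshov systems}

Words are ordered lexicographically with $x_1>\dots>x_n$, and a word is less
than each of its proper beginnings. The length of $u$ is $|u|$. A non-empty
word is {\it standard} if it is greater than all its proper ends. We use the
following elementary facts \cite[Chapter 5]{Lo}. A standard word begins with
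its greatest letter, and it does not end with this letter unless its length
is one. If $u>v$ are standard, then so is $uv$. Every word is uniquely a
non-decreasing product of standard words.

The {\it super-letter} $[u]$ of a standard word $u$ is defined by
$[x_i]=x_i$ and $[u]=[[v],[w]]$, where $u=vw$ and $w$ is the longest proper
standard end of $u$. The word $v$ is then standard too. The polynomial $[u]$
equals $u$ plus a combination of lesser words of the same degree.
Super-letters are ordered as their words are, and a {\it super-word} is a
product of super-letters.

Let us say that $[u]^h$ is {\it reducible} if its value in $U$ is a linear
combination of values of super-words of the same degree in super-letters less
than $[u]$. A super-letter $[u]$ is {\it hard} if it is not reducible. Its
{\it height} is the least $h\in E(p(u,u))$ for which $[u]^h$ is reducible, or
infinity if there is no such $h$. By \cite[Theorem 2]{Kh99}, the products
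$g[u_1]^{n_1}\cdots[u_m]^{n_m}$, where $g\in G$, the super-letters
$[u_1]<\dots<[u_m]$ are hard and the exponents are less than the heights,
form a basis of $H$. We use this theorem only once, after the bases have been
constructed, to see that there are no further hard super-letters.

A set of defining relations is a {\it Groebner--Shirshov system} if no
leading word is a sub-word of another one and all compositions reduce to
zero. Given the first condition, the second holds if and only if the words
free of leading words form a basis. This is the Diamond Lemma \cite{Ber}.

\section{Feigin's homomorphism}

Take variables $t_1,\dots,t_M$ with {\it colours}
$c_1,\dots,c_M\in\{1,\dots,n\}$, and put $\deg t_a=\alpha_{c_a}$. Let $Q$ be
the skew polynomial algebra with the relations $[t_b,t_a]=0$ for $a<b$. The
ordered monomials $t_1^{e_1}\cdots t_M^{e_M}$ form a basis of $Q$.

\begin{lemma}\label{feigin}
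There is an algebra homomorphism $\varphi\colon U\to Q$ that sends $x_i$ to
the sum of all variables of colour $i$. It annihilates every homogeneous
primitive element whose degree is not a multiple of a simple root.
\end{lemma}

\begin{proof}
Every Serre monomial contains two different letters. So there is a
homomorphism $\pi_a\colon U\to\kk[t_a]$ that sends $x_{c_a}$ to $t_a$ and the
other generators to zero. We have $Q=\kk[t_M]\bt\cdots\bt\kk[t_1]$. Define
$\varphi$ as the iterated coproduct $U\to U\bt\cdots\bt U$ followed by
$\pi_M\bt\cdots\bt\pi_1$. If $T$ is primitive, then
$\varphi(T)=\sum_a\pi_a(T)$, and both assertions follow.
\end{proof}

Let $t$ be one of the variables. Write an ordered monomial as $m=m't^em''$,
where the variables of $m'$ precede $t$ and those of $m''$ follow it. Then
\begin{equation}
[m,t]=p(m'',t)\bigl(1-\tp(m',t)\,p(t,t)^e\bigr)\,m't^{e+1}m''.\label{mon}
\end{equation}

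\section{Quantification of the classical series}

Put $u_{km}=x_kx_{k+1}\cdots x_m$, and in type $D_n$ put
$e_k=u_{k,n-2}x_n$ for $k\leq n-2$. Define words $\ell_k$ by $\ell_n=x_n$
and, for $k<n$, by
$$
\begin{array}{ll}
A_n:&\ell_k=u_{kn};\\
B_n:&\ell_k=u_{kn}\,x_nx_{n-1}\cdots x_{k+1};\\
C_n:&\ell_k=u_{kn}\,x_{n-1}\cdots x_{k+1},\quad \ell_{n-1}=x_{n-1}x_n;\\
D_n:&\ell_k=e_k\,x_{n-1}\cdots x_{k+1},\quad \ell_{n-1}=x_{n-1}.
\end{array}
$$
Let $\Lambda_k$ be the set of non-empty beginnings of $\ell_k$. In type
$D_n$, for $k\leq n-2$, we include $u_{k,n-1}$ in $\Lambda_k$ as well. Let
$\B$ be the union of all $\Lambda_k$, to which in type $C_n$ we add the words
$z_k=u_{k,n-1}u_{kn}$, $k<n$. This is the list of words in \cite{Kh}. A
non-decreasing product of words of $\B$, or of their super-letters, is called
{\it monotone}.

We say that $\ell_k$ {\it returns} if $\ell_k=x_k\ell_{k+1}x_{k+1}$. For
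$k<n$, except when $k\geq n-2$ in type $D_n$, we have
\begin{equation}
\Lambda_k=\{x_k\}\cup x_k\Lambda_{k+1}\cup\{\ell_k\},\label{rec}
\end{equation}
and the last term is needed only if $\ell_k$ returns. Suppose that
$\Lambda_k$ has more than one element and that $u\in\Lambda_k$ ends with
$x_j$. Then
\begin{equation}
\deg u=\begin{cases}
\varepsilon_k-\varepsilon_{j+1}&\text{if $u=u_{kj}$, with $j<n$ or in type $A_n$;}\\
\varepsilon_k&\text{if $u=u_{kn}$ in type $B_n$;}\\
\varepsilon_k+\varepsilon_j&\text{otherwise.}
\end{cases}\label{deg}
\end{equation}
We compute values of $\tp$ from \eqref{form} and \eqref{deg}. Note also that
$p(u_{kj},u_{kj})=q$ for $j<n$.

Let $\F$ be the set of the following standard words.
\begin{enumerate}
\item[(F1)] $x_kx_i$, where $k<i$ are not adjacent.
\item[(F2)] $ux_{k+1}$, where $u\in\Lambda_k$, $|u|>1$,
$ux_{k+1}\notin\Lambda_k$. In type $D_n$, also $x_{n-2}x_n^2$.
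\item[(F3)] $\ell_kx_i$, where $\ell_k$ returns and $i>k+1$ is adjacent to
$k+1$.
\item[(F4)] $u\cdot ux_i$, where $u,ux_i\in\Lambda_k$, except for the words
$z_k$ in type $C_n$.
\item[(F5)] In type $C_n$, the words $u_{k,n-1}z_k$ and $z_ku_{kn}$ for
$k<n$, and $z_kx_{n-1}$ for $k\leq n-2$. In type $D_n$, the words
$u_{k,n-1}e_k$ for $k\leq n-2$.
\end{enumerate}

\begin{theorem}\label{main}
Let $\g$ be of type $A_n$, $B_n$, $C_n$ or $D_n$, and assume \eqref{cartan}
and \eqref{hyp}.
\begin{enumerate}
\item[1.] The products $g[u_1]^{n_1}\cdots[u_m]^{n_m}$, where $g\in G$ and
$u_1<\dots<u_m$ are in $\B$, form a basis of $U_P(\g)$. The hard
super-letters are exactly the $[u]$ with $u\in\B$, and all of them have
infinite height.
\item[2.] The relations $[f]=0$, $f\in\F$, together with \eqref{grp} form a
Groebner--Shirshov system for $U_P(\g)$. It determines the crystal basis,
which consists of the words $gu_1^{n_1}\cdots u_m^{n_m}$ with $g$ and $u_i$
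as above.
\item[3.] In type $A_n$ every non-hard super-letter has value zero.
\item[4.] A basis of $\g_P$ is formed by the elements $1-g$, $g\neq1$, and
the powers $[u]^h$ with $h\in E(p(u,u))$. Here $u$ runs through
$x_1,\dots,x_n$ if $q\neq1$, and through $\B$ if $q=1$.
\end{enumerate}
\end{theorem}

This is Theorems $A_n$--$D_n$ of \cite{Kh}. In the notation of that paper,
(F1) consists of $u_0$ and, in type $D_n$, of $x_{n-1}x_n$; (F2) consists of
$u_1,u_1',u_3,w_3,v_3$; (F3) consists of $u_4,w_4,v_4,v_4'$; and (F4), (F5)
contain the remaining words. There are two corrections.

First, the list for $C_n$ in \cite{Kh} omits $z_ku_{kn}$ and $z_kx_{n-1}$,
and it is not a Groebner--Shirshov system without them. For example, in type
$C_2$ its leading words are $x_1^3x_2$ and $x_1x_2^2$. The standard word
$x_1^2x_2x_1x_2$ contains neither of them, yet it is not in the crystal
basis.

Second, for $q=1$ we have $p(u,u)=1$ for all $u\in\B$, except that
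$p(u_{kn},u_{kn})=p_{nn}$ in type $B_n$. If $p_{nn}=-1$, the powers
$[u_{kn}]^{2l^\kappa}$ have to replace the powers $[u_{kn}]^{l^\kappa}$,
$\kappa\geq1$, since the latter are not skew primitive.

\medskip

We begin with the relations. A {\it $k$-word} is a word $x_kw$ in which $w$
involves only $x_{k+1},\dots,x_n$. Every $k$-word is standard. Put
$\langle x_kw\rangle=x_k\act w$; by \eqref{ad} this is the left-normed
commutator of its letters. In type $D_n$, a {\it swap} interchanges
neighbouring letters $x_{n-1}$ and $x_n$ in $w$. It multiplies
$\langle x_kw\rangle$ by a non-zero scalar, because $[x_{n-1},x_n]=0$. A
$k$-word is {\it admissible} if it belongs to $\Lambda_k$, possibly after a
swap.

\begin{lemma}\label{path}
If a $k$-word $v$ is not admissible, then $\langle v\rangle=0$.
\end{lemma}

\begin{proof}
We use induction on the length. Write $v=ux_i$. We may assume that $u$ is
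admissible, since $\langle v\rangle=\langle u\rangle\act x_i$.

We claim that $v$ ends with a Serre monomial, possibly after a swap in $u$.
Let $x_j$ be the last letter of $u$. If $i$ and $j$ are different and not
adjacent, then $x_jx_i$ is such a monomial. Otherwise $|u|>1$; let $x_h$ be
the letter before $x_j$. If $i\notin\{j,h\}$, then $v$ would be admissible,
unless the type is $D_n$, $j=n-2$ and $\{h,i\}=\{n-1,n\}$. In that case a swap
makes $h=i$. So we may assume that $v$ ends with $x_hx_j^2$ or $x_hx_jx_h$.
This ending is a Serre monomial, except when $v$ ends with one of the
following words:
$$
B_n:\ x_{n-1}x_n^3,\ \ x_n^2x_{n-1}x_n;\qquad
C_n:\ x_{n-1}x_nx_{n-1}^2;\qquad
D_n:\ x_nx_{n-1}^2,\ \ x_{n-1}x_n^2 .
$$
The first three are Serre monomials. In the last two cases a swap in $u$
makes $v$ end with $x_nx_{n-1}$ or $x_{n-1}x_n$. The claim is proved.

Write $v=v_0s$ with a Serre monomial $s$. If $v_0$ is empty, then
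$\langle v\rangle=0$ is a Serre relation. Otherwise let the Serre relation
containing $s$ act on $\langle v_0\rangle$. This expresses $\langle v\rangle$
through the elements $\langle v_0s'\rangle$, where $s'\neq s$ are
rearrangements of $s$. Let $u'$ be $v_0s'$ without its last letter. By
induction it suffices to show that $u'$ is not admissible.

We have $|u'|=|u|$ and $u'\neq u$. Different admissible $k$-words of equal
length exist only in type $D_n$. Either they are $u_{k,n-1}$ and $e_k$, or
they differ by a swap. In the first case $v$ has the letters
$x_k,\dots,x_n$, each once, and so is admissible. In the second case $s$
contains both $x_{n-1}$ and $x_n$ and has length at least three, so it is not
a Serre monomial. Both cases are impossible.
\end{proof}

\begin{lemma}\label{short}
In $U$ we have $[u]=\langle u\rangle$ for $u\in\Lambda_k$, and $[f]=0$ for
the words {\rm(F1)--(F3)}.
\end{lemma}

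\begin{proof}
For any $k$-word $u$, the longest proper standard end of $ux_{k+1}$ is
$x_{k+1}$. Hence $[ux_{k+1}]=[[u],x_{k+1}]$.

Let us show, by downward induction on $k$, that $[ux_i]=[[u],x_i]$ whenever
$u,ux_i\in\Lambda_k$. This is clear if $u=x_k$ or $i=k+1$. Otherwise
\eqref{rec} gives $u=x_kv$ with $v,vx_i\in\Lambda_{k+1}$, and $[x_k,x_i]=0$.
By \eqref{j1},
$$
[ux_i]=[x_k,[vx_i]]=[x_k,[[v],x_i]]=[[x_k,[v]],x_i]=[[u],x_i].
$$
This proves the first assertion.

The words (F1) and $x_{n-2}x_n^2$ give Serre relations. For the other words
(F2) we have $[f]=\langle f\rangle=0$ by Lemma~\ref{path}. Let
$f=x_k\ell_{k+1}x_{k+1}x_i$ be in (F3). The word $\ell_{k+1}x_{k+1}x_i$ is
less than its end $x_{k+1}x_i$, so it is not standard. Hence
$[f]=[[x_k\ell_{k+1}],[x_{k+1},x_i]]$. Lemma~\ref{path} gives
$[[x_k\ell_{k+1}],x_i]=0$. Therefore $[f]=\langle f\rangle=0$ by \eqref{j1}
and the same lemma.
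\end{proof}

These two lemmas tell us how each $x_i$, $i>k$, acts on each $[u]$,
$u\in\Lambda_k$. We shall use this without further reference.

\begin{lemma}\label{long}
In $U$ we have $[f]=0$ for the words {\rm(F4)} and {\rm(F5)}.
\end{lemma}

\begin{proof}
A proper standard end of $f$ that contains $x_k$ must begin with $x_k$. Hence
$[uv]=[[u],[v]]$ for $u>v$ in $\Lambda_k$. Similarly
$[u_{k,n-1}z_k]=[[u_{k,n-1}],[z_k]]$ and $[z_ku_{kn}]=[[z_k],[u_{kn}]]$.

We prove $[[u],[ux_i]]=0$ for the words (F4) by induction on $|u|$, and we
get (F5) on the way. For $u=x_k$ this is a Serre relation. Let $u=u_0x_j$.

{\it The general step.} Suppose that $(j,i)$ is not $(n,n)$ in type $B_n$ and
is not $(n,n-1)$ in types $C_n$, $D_n$. Then $[[u_0],[u]]=0$ by induction.
The words $u_0x_i$ and $ux_ix_j$ are not admissible, and $\tp(ux_i,x_j)=1$ by
\eqref{deg}. So \eqref{j1} and then \eqref{j2} give
$$
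0=[[u_0],[u]]\act x_ix_j=[[u_0],[ux_i]]\act x_j=p(ux_i,x_j)\,[[u],[ux_i]].
$$
In the three remaining steps we write $x=x_{n-1}$ and $y=x_n$.

{\it Type $B_n$.} Put $d=[u_{k,n-1}]$, $a=d\act y$, $b=a\act y$, so that
$b\act y=0$. We know that $[d,a]=0$, and we need $[a,b]=0$. With $r=p_{nn}$
and $s=p(d,y)$ we have $p(a,y)=rs$ and $p(d,a)=p(b,y)=p(a,b)=r^2s$. By
\eqref{leib},
$$
[d,a]\act y=db+rs(1-r)a^2-r^2s^2bd,\qquad [d,a]\act y^2=rs\,[a,b].
$$

{\it Type $D_n$.} Put $d=[u_{k,n-2}]$, $a=d\act x$, $b=d\act y$,
$c=b\act x$. Then $a\act y=p(x,y)c$ and $b\act y=0$. We know that
$[d,a]=[d,b]=0$. By \eqref{jac},
\begin{align*}
0=[d,b]\act x&=[d,c]+p(b,x)ab-p(d,b)ba,\\
0=[d,a]\act y&=p(x,y)[d,c]+p(a,y)ba-p(d,a)ab.
\end{align*}
Multiply the first equality by $p(x,y)$ and subtract the second one. Since
$\tp(x,y)=1$, $p(d,d)=q$ and $p(a,d)=p(d,x)^{-1}$, the result is
$(1+q)p(d,x)[a,b]=0$. So $[a,b]=0$, which is (F5). Now $\tp(a,b)=1$ gives
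$[b,a]=0$. Acting by $y$ and using \eqref{j1}, we get $[b,c]=0$, as required.

{\it Type $C_n$.} Put $a=[u_{k,n-1}]$, $b=a\act y$ and $\pi=p(a,b)$. Suppose
first that $k\leq n-2$, and put $d=[u_{k,n-2}]$, $c=b\act x$. Then
$d\act x=a$, and all other actions of $x$ and $y$ on $d,a,b,c$ give zero. We
know that $[d,a]=0$, so $[d,b]=[d,a]\act y=0$. Since $\tp(b,x)=q^{-1}$, we
have $p(d,b)=q\pi\,p(b,x)$. Therefore
\begin{align}
0=[d,b]\act x&=[d,c]+p(b,x)(ab-q\pi ba),\label{mid}\\
0=[d,b]\act x^2&=(1+q)p(b,x)[a,c].\notag
\end{align}
Thus $[z_kx_{n-1}]=[a,c]=0$. As $\tp(c,y)=1$, acting by $y$ and using
\eqref{j2} we get $[b,c]=0$. This completes the inductive step.

The relations $[d,a]=[a,c]=0$ imply $a[d,c]=\lambda[d,c]a$, where
$$
\lambda=p(a,c)/p(d,a)=p(a,a)p(a,b)/\tp(a,d)=\pi .
$$
By \eqref{mid}, the element $ab-q\pi ba$ commutes with $a$ in the same way.
In other words,
\begin{equation}
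[a,[a,b]]=a^2b-(1+q)\pi\,aba+q\pi^2\,ba^2=0.\label{aab}
\end{equation}
For $k=n-1$ the equality \eqref{aab} is a Serre relation, so it holds for all
$k<n$. Finally act on \eqref{aab} by $y$. We have $b\act y=0$,
$p(a,y)=q^{-1}\pi$ and $p(b,y)=q\pi$, so \eqref{leib} gives
$$
0=-\pi\bigl(ab^2-(1+q)\pi\,bab+q\pi^2\,b^2a\bigr)=-\pi\,[[a,b],b].
$$
The last two equalities are the remaining relations (F5).
\end{proof}

Call a word {\it $\F$-free} if it has no sub-word from $\F$.

\begin{lemma}\label{free}
Every $\F$-free word is monotone.
\end{lemma}

\begin{proof}
We first show, by downward induction on $k$, that an $\F$-free $k$-word lies
in $\Lambda_k$. If it does not, let $ux_i$ be its shortest beginning outside
$\Lambda_k$. By (F1) we have $|u|>1$, and by (F2) we have $i>k+1$. In type
$D_n$ with $k=n-2$, the word $ux_i$ then equals $x_{n-2}x_n^2$ or ends with
$x_{n-1}x_n$, which is impossible. So \eqref{rec} applies. If $u=x_kv$ with
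$v\in\Lambda_{k+1}$, then $vx_i\in\Lambda_{k+1}$ by induction, and
$ux_i\in\Lambda_k$. Otherwise $u=\ell_k$ returns, and either $x_{k+1}x_i$ is
in (F1) or $ux_i$ is in (F3). Each case gives a contradiction.

Now let $w$ be $\F$-free with the greatest letter $x_k$. Write
$w=w_0v_1\cdots v_m$, where $w_0$ does not contain $x_k$ and the $v_j$ are
$k$-words. Then all $v_j$ are in $\Lambda_k$. By induction $w_0$ is monotone,
and its factors are less than any word beginning with $x_k$.

Suppose that $v_j>v_{j+1}$. Then either $v_j$ is a proper beginning of
$v_{j+1}$, or the type is $D_n$, $v_j=u_{k,n-1}$ and $v_{j+1}$ begins with
$e_k$. By (F4) and (F5), the only possibility is that the type is $C_n$,
$v_j=u_{k,n-1}$ and $v_{j+1}=u_{kn}$. In that case $v_{j-1}$, if present, is
at most $v_j$, and it differs from $v_j$ by (F5). So $v_{j-1}\leq u_{kn}<z_k$.
In the same way $v_{j+2}\geq u_{k,n-1}>z_k$. Merging each such pair
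$v_jv_{j+1}$ into $z_k$, we get a monotone factorisation of $w$.
\end{proof}

We turn to the linear independence. Put $\nu=n-2$ in type $D_n$ and
$\nu=n-1$ in the other types. For $k\leq\nu$, the {\it $k$-th block} is the
sequence of variables
$$
t_k,\ t_{k+1},\ \dots,\ t_n,\ t'_\nu,\ \dots,\ t'_{k+1},\ t'_k,
$$
where the subscripts now denote the colours. For $k>\nu$ it is a single
variable of colour $k$. Different blocks consist of different variables. Write
the blocks one after another in the order $n,n-1,\dots,1$, and let
$\varphi\colon U\to Q$ be the corresponding homomorphism of
Lemma~\ref{feigin}.

\begin{lemma}\label{ind}
If $q\neq1$, then the images under $\varphi$ of the monotone super-words are
linearly independent.
\end{lemma}

\begin{proof}
Give a variable of the $k$-th block the weight $(k,1)$ if it is primed and
$(k,0)$ if it is not. This grades $Q$ by the lexicographically ordered group
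${\bf Z}^2$. We shall show that the top component of each $\varphi([u])$,
$u\in\B$, is a single monomial, and that the exponent vectors of these
monomials are linearly independent. Then different monotone super-words have
different monomials as the top components of their images, and the lemma
follows.

Let $u\in\B$ begin with $x_k$. The colour $k$ occurs only in the blocks
$k,\dots,1$. By \eqref{mon}, $[m,t]=0$ if $t$ precedes all variables of $m$.
Hence Lemma~\ref{short} shows that $\varphi([u])$ involves only these blocks.
Let $\varphi_k([u])$ be the result of setting all variables outside the
$k$-th block equal to zero. If it is non-zero, its top component is that of
$\varphi([u])$. So we may work in the $k$-th block alone, and only the case
$k\leq\nu$ needs attention.

Put $P_j=t_kt_{k+1}\cdots t_j$ and $P_{k-1}=1$. We write $\doteq$ for
equality up to a non-zero scalar. Let $k\leq j\leq\nu$, and let $t$ have a
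colour $i>j$ adjacent to $j$. By \eqref{mon},
$$
[P_j,t]=(1-p_{ij}p_{ji})P_jt,\qquad [P_{j-1}t'_j,t]=0 .
$$
The first coefficient is $1-q^{-1}$, or $1-q^{-2}$ in type $C_n$ with $i=n$.
It is non-zero, as $q\neq\pm1$. By induction on $j$ we get
$$
\varphi_k([u_{kj}])\doteq P_{j-1}(t_j+t'_j),\qquad k\leq j\leq\nu .
$$
One more step gives $\varphi_k([u_{kn}])\doteq P_n$ in types $A_n$, $B_n$,
$C_n$. In type $D_n$ it gives $P_{n-2}t_{n-1}$ for $u_{k,n-1}$ and
$P_{n-2}t_n$ for $e_k$. Next, by \eqref{mon},
$$
B_n:\ [P_n,t_n]=(1-p_{nn}^{-1})P_nt_n,\qquad
D_n:\ [P_{n-2}t_n,t_{n-1}]\doteq P_n ,
$$
where $p_{nn}\neq1$ because $p_{nn}^2=q$.

Thus in types $B_n$, $C_n$, $D_n$ the word of degree
$\varepsilon_k+\varepsilon_{\nu+1}$ has the monomial image $R$, where
$R=P_nt_n$ in type $B_n$ and $R=P_n$ in the other two types. The remaining
letters of $\ell_k$ are $x_\nu,\dots,x_{k+1}$. For $k<j\leq\nu$, the monomial
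$m=Rt'_\nu\cdots t'_{j+1}$ has degree $\varepsilon_k+\varepsilon_{j+1}$. Since
$\tp(P_{j-1},t_j)\,p_{jj}=1$, formula \eqref{mon} gives
$$
[m,t_j]=0,\qquad [m,t'_j]=(1-q^{-1})\,mt'_j .
$$
So the longer beginnings of $\ell_k$ have the images $Rt'_\nu\cdots t'_j$.

It remains to treat $z_k$ in type $C_n$. We have $[t'_{n-1},P_n]=0$. Also
$[P_{n-2},P_n]=0$. This is trivial for $k=n-1$, and otherwise it is the image
of the relation $[d,b]=0$ from Lemma~\ref{long} with the primed variables set
equal to zero. Therefore
$$
\varphi_k([z_k])\doteq[P_{n-1}+P_{n-2}t'_{n-1},P_n]=[P_{n-1},P_n]
=(1-q^{-1})P_{n-1}P_n .
$$

Hence the top monomials in the $k$-th block are as follows.
$$
\begin{array}{ll}
\text{all types:}&P_{j-1}t'_j,\quad k\leq j\leq\nu;\\[2pt]
A_n:&P_n;\\
B_n:&P_n,\quad R=P_nt_n;\\
C_n:&R=P_n,\quad P_{n-1}P_n;\\
D_n:&P_{n-2}t_{n-1},\quad P_{n-2}t_n,\quad R=P_n;\\[2pt]
B_n,\ C_n,\ D_n:&Rt'_\nu\cdots t'_j,\quad k<j\leq\nu .
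\end{array}
$$
In type $A_n$ each of them contains a variable that is absent from the
others. In the other types there are as many monomials as variables, and
their exponent vectors generate the whole lattice. Indeed, successive
quotients in the last row, starting from $R$, give $t'_\nu,\dots,t'_{k+1}$.
The first row then gives $t'_k$ and $P_k,\dots,P_{\nu-1}$. The row of the
given type gives $P_\nu,\dots,P_n$. So the exponent vectors are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it The bases.} Let $N(\gamma)$ be the number of monotone words of degree
$\gamma$. It is also the number of monotone super-words of this degree. If
$q\neq1$, then $\dim U_\gamma\geq N(\gamma)$ by Lemma~\ref{ind}.

The same inequality holds for $q=1$. To see this, take an indeterminate
$\tau$ and the parameters $p_{ij}\tau^{(\alpha_i,\alpha_j)}$ over $\kk(\tau)$,
with a free Abelian group in place of $G$. They satisfy \eqref{cartan} and
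\eqref{hyp}, and Lemma~\ref{ind} applies to them. The component of degree
$\gamma$ of the ideal of relations is the row space of a matrix over
$\kk[\tau,\tau^{-1}]$. The rank of this matrix cannot increase when we put
$\tau=1$.

On the other hand, by Lemmas \ref{short} and \ref{long} each $f\in\F$ equals
in $U$ a combination of lesser words. Hence every word is a combination of
$\F$-free words of the same degree that do not exceed it. The $\F$-free words
are monotone by Lemma~\ref{free}. Comparing dimensions, we see that the
$\F$-free words are exactly the monotone words and that they form a basis of
$U$. In particular,
\begin{equation}
\text{no monotone word is a combination of lesser words in }U.\label{min}
\end{equation}
A monotone super-word equals the corresponding monotone word plus lesser
words. So the monotone super-words form a basis of $U$ as well. Multiplying by
$G$, we get the two bases of $H$ named in statements 1 and 2.

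{\it Statement} 1. Let $u\in\B$, and let $v<u$ be standard. Write $v=u^sv'$,
where $s\geq0$ and $v'$ does not begin with $u$. Then $v'$ is non-empty and
$v'\leq v<u$. So $v'$ differs from $u$ in some position, and has the lesser
letter in the first such position. Hence any word of length $|u^h|$ that
begins with $v$ is less than $u^h$. If $[u]^h$ were reducible, then $u^h$
would be a combination of lesser words, contrary to \eqref{min}. Thus $[u]$ is
hard and has infinite height. The basis of \cite[Theorem 2]{Kh99} therefore
contains the basis just constructed. So the two coincide, and there are no
other hard super-letters.

{\it Statement} 2. The relations $[f]=0$ hold in $H$, and they include the
Serre relations up to scalars. Together with \eqref{grp} they define $H$, and
the words free of their leading words form a basis. It remains to check that
no word of $\F$ is a proper sub-word of a word $f\in\F$. It suffices that $f$
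becomes monotone, and hence $\F$-free, when its last or its first letter is
deleted.

Deleting the last letter leaves a word of $\B$ or one of the monotone words
$u^2$, $u_{k,n-1}^3$, $z_ku_{k,n-1}$, $u_{k,n-1}u_{k,n-2}$. Now delete the
first letter $x_k$. For (F1) and $x_{n-2}x_n^2$ we get a power of a letter.
For (F3) we get the monotone word $\ell_{k+1}\cdot x_{k+1}x_i$. In the other
cases we get a proper end of a word of $\Lambda_k$, which is $\F$-free and so
monotone. It is followed by $x_{k+1}$ or by a monotone word whose factors
begin with $x_k$, and the product is monotone.

{\it Statement} 3. Let the type be $A_n$. Acting on
$[[u_{km}],[u_{k,m+1}]]=0$ by $x_{m+2},\dots,x_s$ and using \eqref{j1}, we get
$[[u_{km}],[u_{ks}]]=0$ for all $s>m$. Let $f\notin\B$ be standard, with
$[f]=[[v],[w]]$ and $v>w$. By induction on the length we may assume that
$v=u_{km}$ and $w=u_{js}$, where $j\geq k$. The case $j=k$ has just been
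settled. Let $j>k$. If $m=k$, then $j>k+1$, since $f\notin\B$. If $m>k$, then
$u_{k+1,m}\leq w$, since otherwise $u_{k+1,m}w$ would be a longer standard end
of $f$. This means that $j=k+1$ and $s\leq m$. In both cases $[[v],x_i]=0$ for
every letter $x_i$ of $w$, and $[f]=0$ by \eqref{leib}.

{\it Statement} 4. By Lemma~\ref{skew} we have to find the homogeneous
primitive elements of $U$.

Let $q\neq1$. The monotone super-words span $U$, so $\varphi$ is injective by
Lemma~\ref{ind}. By Lemma~\ref{feigin}, a non-zero homogeneous primitive
element has degree $h\alpha_i$. It is then a multiple of $x_i^h$, and
\eqref{pow} applies.

Let $q=1$. Then $\tp$ is identically $1$, so the skew commutator of
homogeneous primitive elements is primitive. Thus all $[u]$, $u\in\B$, are
primitive. The coproduct of a basis element $W=\prod[u]^{n_u}$ is therefore a
combination of tensors $\prod[u]^{n'_u}\bt\prod[u]^{n''_u}$ with
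$n'_u+n''_u=n_u$. Different $W$ have no such tensor in common. Hence the
primitive elements are spanned by the primitive $W$. If $W$ involves two
different super-letters, write $W=[u]^hW'$, where $[u]$ does not occur in
$W'$. The tensor $[u]^h\bt W'$ has coefficient $1$ in $\Delta^b(W)$, so $W$ is
not primitive. For $W=[u]^h$ we use \eqref{pow} again.
\end{proof}

\section{Conclusion}

The spanning part of the proof uses the restrictions \eqref{hyp} in only two
places. They make the coefficients of the Serre relations non-zero in
Lemma~\ref{path}, and they allow the cancellation of $1+q$ in
Lemma~\ref{long}. The proof never asks whether $q$ is a root of unity, nor
what the characteristic is. These data enter the answer only through the sets
$E(p)$, that is, through the coproduct of a power of one primitive element.

We have also shown that for $q\neq1$ the algebra $U^b_P(\g)$ embeds in a skew
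polynomial algebra. In particular it has no zero divisors. The last step of
our argument is general: whenever some Feigin homomorphism is injective on a
braided enveloping algebra, the primitive elements of that algebra are
spanned by powers of the generators. It would be interesting to know for
which Kac--Moody algebras and which roots of unity these homomorphisms, taken
together, have zero kernel on the algebra defined by the Serre relations.

\end{document}
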